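# Generic linear systems on Levi-flat manifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martínez Torres proved that a closed Levi-flat CR manifold with a positive CR line bundle carries linear systems whose jets are transverse to the Thom–Boardman strata on every leaf. His proof embeds the manifold in projective space and then uses approximately holomorphic geometry. We keep the embedding and replace the rest of the argument by Sard's theorem, Taylor polynomials, and the fact that a complex subspace cannot have real codimension one. The proof shows that almost every linear system of degree $k\ge\max(r,1)$ is $r$-generic.

## 1. Statement and background

### Conventions

A smooth Levi-flat CR manifold $M^{2n+1}$ of hypersurface type is a manifold with a codimension-one foliation by complex manifolds. It is covered by *flat charts* $(z,t)\in\mathbb C^n\times\mathbb R$. Their transition maps have the form $(z'(z,t),t'(t))$, with $z'$ holomorphic in $z$. Levi-flat manifolds of class $C^\ell$ are defined by such charts with $C^\ell$ transition maps. Manifolds are second countable. Submanifolds are locally closed and may be empty.

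We write $D_x$ for the tangent space at $x$ to the leaf through $x$. A map is *CR* if it is holomorphic on each leaf. It is *leafwise transverse* to a submanifold if its restriction to every leaf is transverse to that submanifold.

The holomorphic $r$-jets of maps from the leaves to $\mathbb P^m=\mathbb{CP}^m$ form the bundle of *CR $r$-jets*. A flat chart $U$ and an affine chart of $\mathbb P^m$ identify an open part of this bundle with $U\times\mathcal J$, where
$$\mathcal J=\{(a_\alpha)_{|\alpha|\le r}: a_\alpha\in\mathbb C^m\}.$$
The jet of a map with local expression $f$ is $(\partial_z^\alpha f)_{|\alpha|\le r}$.

In these coordinates each of the finitely many Thom–Boardman strata [Bo] has the form $U\times S$, with $S$ a complex submanifold of $\mathcal J$. We use nothing else about the strata, so the proof also applies to any finite refinement of the same form. By the chain rule, changes of jet coordinates are smooth, and holomorphic for fixed $t$. Hence the jet bundle and its strata are smooth Levi-flat manifolds.

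Given a CR embedding $\iota:M\to\mathbb P^N$, let $V_k$ be the space of tuples $P=(P_0,\dots,P_m)$ of homogeneous polynomials of degree $k$ on $\mathbb C^{N+1}$. Put
$$\Phi=[P_0:\dots:P_m],\qquad B=\iota^{-1}\{P=0\},\qquad \phi=\Phi\circ\iota:M\setminus B\to\mathbb P^m .$$
Let $E_x\subset T_{\iota(x)}\mathbb P^N$ be the complex span of $d\iota(T_xM)$.

### The theorem

**Theorem 1.** *Let $M^{2n+1}$, $n\ge1$, be a smooth closed oriented Levi-flat CR manifold with a positive CR line bundle. Let $h\ge1$ and $r,m\ge0$ be integers. There is a CR embedding $\iota:M\to\mathbb P^N$ of class $C^h$ such that, for every $k\ge\max(r,1)$ and almost every $P\in V_k$, the following hold.*

1. *The section $P\circ\iota$ is leafwise transverse to zero, and $B$ is a $C^h$ Levi-flat submanifold of real codimension $2m+2$.*
2. *The CR $r$-jet of $\phi$ is leafwise transverse to every Thom–Boardman stratum. The preimage of a stratum of complex codimension $c$ is a $C^h$ Levi-flat submanifold of real codimension $2c$.*
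3. *On $M\setminus B$, the section $x\mapsto d\Phi|_{E_x}\in\operatorname{Hom}_{\mathbb C}(E_x,T_{\phi(x)}\mathbb P^m)$ is leafwise transverse, and hence transverse, to the stratification by rank.*

The existence of $B$ and $\phi$ as in (1) and (2) is the main theorem of Martínez Torres [MT1, Theorem 1]. Its full form [MT1, Theorem 6] adds ordinary transversality in (3), where $E$ is denoted $TM^J$. Both are stated for $r\le h-2$, with preimages of class $C^{h-r}$ (misprinted there as $C^{r-h}$). Theorem 1 contains both statements.

### Previous work

The only earlier proof I know is the one in [MT1]. After embedding $M$ by the Ohsawa–Sibony theorem, it has three stages.

- It replaces CR jets and their strata by linearized, pseudo-holomorphic versions depending on $k$.
- It applies the relative version [MT2] of the estimated transversality theory of Donaldson [Do] and Auroux [Au], using $L^2$ projections to keep the perturbations holomorphic.
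- It compares the two kinds of jets as $k\to\infty$, with a separate argument near $B$.

This gives suitable systems for all sufficiently large $k$. Section 3 of [MT1] obtains hyperplane sections from Sard's theorem, but reports that no proof of the main theorem by classical dual geometry was found.

Among related results, Ghys [Gh] and Deroin [De] construct meromorphic functions and leafwise immersions on laminations. Calegari [Ca] gives combinatorial constructions of leafwise branched covers of $S^2$ for taut foliations of 3-manifolds, without prescribing the complex structure of the leaves. These results do not give Theorem 1.

### What is new

The new contribution is the proof in Sections 2 and 3, which removes all three stages and uses no estimates. It also gives an explicit degree, shows that almost every system works, and gives leafwise transversality in (3). Section 4, which is not needed for Theorem 1, extends the conclusions to any prescribed embedding.

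The apparent difficulty is that there are uncountably many leaves. Applying Sard's theorem on each leaf produces uncountably many exceptional sets, and for smooth maps the leafwise Sard theorem is false [AK, §8]. We instead apply Sard's theorem over all of $M$ and recover leafwise transversality by parity.

The parametric method is Thom's [Th]; see [Fo, §4] for its use with holomorphic jets. The parity observation has an approximately holomorphic counterpart, [MT2, Proposition 6.3], which is used in [MT1, §4.2]. Our point is that its exact form makes the quantitative theory unnecessary.

We quote two theorems.

**Sard's theorem** [Sa]. *The critical values of a $C^\ell$ map from an $a$-dimensional manifold to $\mathbb R^b$ have measure zero if $\ell>\max(0,a-b)$.*

**The Ohsawa–Sibony theorem** ([OS]; see also [HM, Theorem 1.4]). *A manifold $M$ as in Theorem 1 has, for every finite $\ell$, a CR embedding of class $C^\ell$ into some $\mathbb P^N$.*

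The second theorem is also the starting point of [MT1]. It supplies only the embedding and says nothing about transversality.

## 2. Two lemmas

**Lemma 2 (parity).** *Let $X$ be a Levi-flat manifold and $g:X\to\mathbb C^q$ a CR map, both of class $C^\ell$ with $\ell\ge1$. Suppose $g$ is transverse to a complex submanifold $S$ of complex codimension $c$. Then $g$ is leafwise transverse to $S$, and $g^{-1}(S)$ is a $C^\ell$ Levi-flat submanifold of real codimension $2c$.*

*Proof.* Let $g(x)\in S$ and put $Q=\mathbb C^q/T_{g(x)}S$. By hypothesis $dg$ maps $T_xX$ onto $Q$. Since $D_x$ is a real hyperplane in $T_xX$, its image has real codimension at most one in $Q$. Since $g$ is CR, this image is a complex subspace, so its real codimension is even. It is therefore all of $Q$.

Let $u_1,\dots,u_c$ be holomorphic local equations for $S$ with independent differentials. The CR functions $u_j\circ g$ then have independent differentials on $D_x$. By the inverse function theorem they form, together with $t$ and some of the $z_i$, a $C^\ell$ flat chart near $x$. In this chart $g^{-1}(S)$ is the zero set of the first $c$ complex coordinates. ∎

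The second lemma is the usual parametric transversality theorem.

**Lemma 3.** *Let $V$ be a finite-dimensional complex vector space and $\Omega\subset M\times V$ an open set. Let $F:\Omega\to\mathbb C^q$ be a $C^\ell$ submersion with $\ell\ge2n+2$, and let $S\subset\mathbb C^q$ be a complex submanifold. Then $F(\cdot,v)$ is transverse to $S$ for almost every $v\in V$.*

*Proof.* The set $X=F^{-1}(S)$ is a $C^\ell$ manifold of dimension at most $2n+1+\dim_{\mathbb R}V$. By Sard's theorem, almost every $v$ is a regular value of the projection $X\to V$. For such $v$ and any $(x,v)\in X$,
$$T_xM+T_{(x,v)}X=T_{(x,v)}\Omega .$$
Applying $dF$ gives $dF(T_xM)+T_{F(x,v)}S=\mathbb C^q$. ∎

## 3. Proof of Theorem 1

Put $\ell=\max(h,2n+2)$. By the Ohsawa–Sibony theorem, choose a CR embedding $\iota$ of class $C^{\ell+r+1}$. Fix $k\ge\max(r,1)$.

Cover $M$ by finitely many flat charts $U$, each mapped by $\iota$ into an affine chart $\mathbb C^N$. On one such chart write $\iota$ as $w(z,t)\in\mathbb C^N$, and regard the $P_j$ as arbitrary polynomials of degree at most $k$ on $\mathbb C^N$.

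Since $w$ is a CR immersion, the vectors $\partial_{z_i}w$ form a complex basis of $dw(D_x)$, and $\partial_tw\notin dw(D_x)$. This has two consequences at each $x\in U$.

**(a)** *Every holomorphic $r$-jet of a function on the leaf at $x$ is the jet of $p\circ w$ for some polynomial $p$ of degree at most $r$.* Indeed, some $n$ components of $w$ are holomorphic coordinates on the leaf near $x$. Take for $p$ the Taylor polynomial in those coordinates.

**(b)** *The vectors $\partial_{z_1}w,\dots,\partial_{z_n}w,\partial_tw$ form a complex basis of $E_x$.*

On the open set $\Omega=\{(x,P)\in U\times V_k:P_0(w(x))\ne0\}$, the map $\phi$ has affine expression
$$f=(f_1,\dots,f_m),\qquad f_j=(P_j/P_0)\circ w .$$
Consider the three maps
$$
\begin{aligned}
F_1(x,P)&=P(w(x))\in\mathbb C^{m+1} &&\text{on } U\times V_k,\\
F_2(x,P)&=\big(\partial_z^\alpha f(x)\big)_{|\alpha|\le r}\in\mathcal J &&\text{on }\Omega,\\
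F_3(x,P)&=\big(\partial_{z_1}f,\dots,\partial_{z_n}f,\partial_tf\big)(x)\in\mathbb C^{m\times(n+1)} &&\text{on }\Omega .
\end{aligned}
$$
They are of class $C^\ell$. They are holomorphic in $z$, because $\partial_{\bar z}$ commutes with $\partial_z$ and $\partial_t$. They are the local expressions of the sections in (1), (2) and (3). In particular, by the chain rule, $F_3$ is the matrix of $d\Phi|_{E_x}$ in the basis (b).

**Each of the three maps is a submersion.** For fixed $x$, the map $F_1$ is linear in $P$, and constant polynomials show that it is onto. For fixed $x$ and $P_0$, the maps $F_2$ and $F_3$ are linear in $(P_1,\dots,P_m)$. It suffices to show that these linear maps are onto.

- For $F_2$, let $g$ be any holomorphic germ on the leaf at $x$. By (a), choose $P_j$ so that $P_j\circ w$ has the same $r$-jet as $(P_0\circ w)\,g$. Then $f_j$ has the $r$-jet of $g$.
- For $F_3$, take $P_j(y)=P_0(w(x))\,\lambda(y-w(x))$, where $\lambda$ is a complex linear form on $\mathbb C^N$. The $j$-th row of $F_3$ is then $\big(\lambda(\partial_{z_1}w),\dots,\lambda(\partial_{z_n}w),\lambda(\partial_tw)\big)$, which is arbitrary by (b).

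Apply Lemma 3 to $F_1$ with $S=\{0\}$, to $F_2$ with $S$ each Thom–Boardman stratum, and to $F_3$ with $S$ the complex manifold of matrices of each given rank. Do this for every chart $U$, and with each of $P_0,\dots,P_m$ as the denominator.

This excludes finitely many null subsets of $V_k$. For every other $P$, each map $F_i(\cdot,P)$ is transverse to the corresponding submanifolds $S$. These maps are CR. By Lemma 2 they are therefore transverse on every leaf, and the preimages are $C^\ell$ Levi-flat submanifolds of the stated codimensions. Since $\ell\ge h$, this proves (1), (2) and (3). ∎

## 4. Complements

### Prescribed embeddings

We chose $\iota$ smooth enough for the classical Sard theorem. In fact any CR embedding will do.

**Theorem 4.** *Let $\iota:M\to\mathbb P^N$ be any CR embedding of class $C^h$, $h\ge1$, of a smooth closed Levi-flat manifold. For all $r,m\ge0$, all $k\ge\max(r,1)$ and almost every $P\in V_k$, conclusions (1) and (2) of Theorem 1 hold. If $h\ge2$, so does (3).*

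We use the following consequence of Cauchy's integral formula in $z$, differentiated under the integral sign:

$(*)$ If $g(z,t)$ is CR and of class $C^h$, then so is every $\partial_z^\alpha g$.

The next proof adapts the usual induction for Sard's theorem [Mi, §3].

**Lemma 5.** *Let $X$ be a $C^1$ Levi-flat manifold and $g:X\to\mathbb C^p$, $p\geq 1$, a $C^1$ CR map. Then the critical values of $g$ have measure zero.*

*Proof.* First let $p=1$. We use induction on the complex dimension $d$ of the leaves. It suffices to work in a flat chart $\Delta\times I$, with $\Delta$ a polydisc centred at $0$. The values taken on plaques $\Delta\times\{t\}$ where $g$ is constant lie on the $C^1$ curve $t\mapsto g(0,t)$, which is null in $\mathbb C$. This settles $d=0$.

Let $x$ be a critical point on a plaque where $g$ is not constant. Choose $\beta\ne0$ of least length with $\partial_z^\beta g(x)\neq0$. Since $x$ is critical, $|\beta|\ge2$. Lowering a positive entry of $\beta$ by one gives $\alpha\ne0$ such that $x$ lies in
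$$X_\alpha=\{\partial_z^\alpha g=0,\ \ \partial_z(\partial_z^\alpha g)\ne0\}.$$
By $(*)$ and Lemma 2, $X_\alpha$ is a $C^1$ Levi-flat manifold with leaves of dimension $d-1$. The point $x$ is also critical for $g|_{X_\alpha}$. There are countably many $\alpha$, so the induction hypothesis finishes the case $p=1$.

Now use induction on $p$, writing $g=(g_1,g')$. Almost every $a\in\mathbb C$ is a regular value of $g_1$. For such $a$, the set $X^a=g_1^{-1}(a)$ is a $C^1$ Levi-flat manifold by Lemma 2. If $(a,b)$ is a critical value of $g$, then $b$ is a critical value of $g'|_{X^a}$, so $b$ lies in a null set. The set of critical values of $g$ is $\sigma$-compact, hence measurable. By Fubini's theorem it is null. ∎

*Proof of Theorem 4.* Repeat Section 3 with the given embedding. By $(*)$, the maps $F_1$ and $F_2$ are $C^h$. If $h\ge2$, the map $F_3$ is $C^1$. Each is a CR submersion on an open subset of the Levi-flat manifold $M\times V_k$, whose flat charts are $((z,P),t)$.

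By Lemma 2, $X=F_i^{-1}(S)$ is a $C^1$ Levi-flat manifold, and its projection to $V_k$ is CR. So Lemma 5 can replace Sard's theorem in the proof of Lemma 3. The rest of the argument is unchanged. ∎

Taking $m=r=k=1$ shows that, for any $C^2$ CR embedding of $M$, almost every pencil of hyperplanes is a Lefschetz pencil in the sense of [MT1, Definition 4]. The existence of such degree-one pencils is discussed and left unresolved in [MT1, §3].

### Remarks

**The base locus is nonempty exactly when $m<n$.** If $m\ge n$, it is empty by (1). Suppose that $m<n$ and $B=\emptyset$. The function given in affine charts by
$$\log|P(w)|^2-k\log(1+|w|^2)$$
is well defined and continuous on $M$, so it has a minimum at some $x$. Choose a nonzero $v\in D_x$ with $d\phi(v)=0$. The leafwise complex Hessian of the first term is the pullback by $\phi$ of the Fubini–Study form, so it vanishes on $v$. That of $-k\log(1+|w|^2)$ is negative on $v$. This is impossible at a minimum.

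**Codimension one is essential.** Foliate the quadric $\mathbb P^1\times\mathbb P^1\subset\mathbb P^3$ by the lines $\mathbb P^1\times\{s\}$, which have real codimension two. A form of degree $k\ge2$ restricts on these lines to binary forms whose discriminant is homogeneous of degree $2k(k-1)$ in $s$. The discriminant vanishes for some $s$, so no such form is transverse to zero on every leaf.

**Scope.** The paper [MT1] also proves results on pencils for CR manifolds that are not Levi-flat, and on the topology of fibres. Its method also gives transversality estimates uniform in $k$. These are not part of its main theorem and are not reproved here.
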